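# A linear connectivity bound for highly connected orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every (56k − 22)-connected graph has a k-vertex-connected orientation. All previous bounds were quadratic in k. More generally, every (56k − 22)t-connected graph contains t edge-disjoint spanning subgraphs, each of which has a k-connected orientation. This is optimal up to a factor of 28. It also gives the first linear bound in Kriesell's problem on removable spanning trees.

## 1. Introduction

Graphs are finite and simple unless they are called multigraphs. A graph (digraph) is *k-connected* if it has more than k vertices and stays connected (strongly connected) after the deletion of any set of fewer than k vertices.

### Previous results

Thomassen [16] conjectured that there is a least integer f(k) such that every f(k)-connected graph has a k-connected orientation. Clearly f(k) ≥ 2k, and Jackson and Thomassen conjectured equality [16]. Robbins' theorem gives f(1) = 2. Jordán [12] proved f(2) ≤ 18, and Thomassen [17] proved f(2) = 4.

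Garamvölgyi, Jordán, Király and Villányi [9] proved that f(k) exists for all k, with f(k) ≤ 320k². The best known bounds are due to Bai, Bang-Jensen and Yan [1]:

- f(k) ≤ (25k² + 41k − 16)/2 for k ≥ 3;
- f(k) ≤ 8k² + 212k + 1404 for large k.

Two related problems also had only quadratic bounds.

- Let f\*(k) be the least integer such that, for every t, every t·f\*(k)-connected graph has t edge-disjoint k-connected spanning subgraphs. The best known bound is f\*(k) ≤ k(k + 1) [1].
- Kriesell (see [9]) asked for the least g(k) such that every g(k)-connected graph G has a spanning tree T for which G − E(T) is k-connected. The best known general bound is g(k) ≤ k(k + 1) + 2 [1].

These general bounds all come from spanning subgraphs that are rigid in dimension Θ(k). Forcing such a subgraph requires quadratic connectivity [9], so that route cannot give a linear bound.

### New results

**Theorem.** *Let k and t be positive integers. Every (56k − 22)t-connected graph contains t pairwise edge-disjoint spanning subgraphs, each of which has a k-connected orientation. The subgraphs and their orientations can be found in deterministic polynomial time.*

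**Corollary.** *For every k ≥ 1,*

$$f(k)\le 56k-22,\qquad f^*(k)\le 56k-22,\qquad g(k)\le 112k-44.$$

For the first bound, take t = 1 and orient the remaining edges arbitrarily. For the second, forget the orientations. For the third, take t = 2 and choose a spanning tree of one of the two subgraphs.

Each of the three functions is at least k, so each is Θ(k). The bound on f(k) improves on [1] for every k ≥ 3, that is, in every open case. The complete graph on 2kt vertices shows that the Theorem needs connectivity at least 2kt. The exact conjecture f(k) = 2k remains open.

### Method

Hörsch and Szigeti [11], extending a construction of Edmonds, describe packings of hyperarborescences as common independent sets of two matroids. One is a union of matroids defined by counting inequalities. The other is a partition-type matroid that controls degrees. The counts and the in-degrees together force rooted connectivity.

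We apply this idea to a hypergraph whose nodes are vertex sets that are already well connected, which we call *bodies*. Its hyperedges correspond to vertices of the graph. The first matroid lets us merge several bodies. The second holds back enough edges at each vertex outside the bodies for that vertex to be absorbed later.

If no merger is possible, there are few bodies compared with the number of remaining vertices (Section 4). In that case a linear-algebraic argument and a maximum adjacency ordering make progress instead (Section 5). As in [9], connectivity from a root and connectivity to a root come from separate subgraphs with prescribed degrees.

## 2. Two lemmas

Write [c] = {1, …, c} and a⁺ = max(a, 0). We use three classical results of Edmonds [3]; see also [5, Chapter 13].

**(M1) Count matroids.** Let b be an integer-valued, nondecreasing, submodular set function that is positive on nonempty sets. The sets I with |F| ≤ b(F) for all nonempty F ⊆ I are the independent sets of a matroid. The rank of F is the minimum of |F₀| + b(F₁) + … + b(Fₘ) over all partitions of F into a possibly empty set F₀ and m ≥ 0 nonempty sets F₁, …, Fₘ.

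**(M2) Union.** In a matroid with rank function r, the unions of c independent sets form a matroid. The rank of F in it is the minimum of |F ∖ F′| + c·r(F′) over F′ ⊆ F.

**(M3) Intersection.** For two matroids on E with rank functions r₁ and r₂, the largest size of a common independent set is the minimum of r₁(F) + r₂(E ∖ F) over F ⊆ E.

We represent a hypergraph by a bipartite multigraph whose two classes consist of *nodes* and *points*. The count matroid in the next proof goes back to Whiteley [18]. For related links between such counts and rooted connectivity, see [4, 6].

**Lemma 1.** *Let c and q be positive integers. Let H be a bipartite multigraph with node set 𝒩, where |𝒩| ≥ 2, and with edge weights x in [0, 1]. For X ⊆ 𝒩 and a point p, let x(X, p) be the total weight of the edges between X and p, and put*

$$h(X)=\sum_p\,(x(X,p)-c)^+.$$

*Suppose that x({B}, p) ≤ c for every node B and point p, and that h(𝒩) ≥ cq(|𝒩| − 1).*

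*Then there are a set X of at least two nodes, a node R ∈ X, a set P of points, and pairwise disjoint sets I₁, …, I_c of edges between X and P, oriented so that:*

*(a) every point of P has in-degree exactly one in each I_j;*

*(b) for each j and each set Q of fewer than q points, every node of X is reachable from R in I_j − Q;*

*(c) each p ∈ P is incident with at most ⌈x(X, p)⌉ edges of I₁ ∪ … ∪ I_c.*

*Proof.* Choose X inclusion-minimal with |X| ≥ 2 and h(X) ≥ cq(|X| − 1). Since h vanishes on singletons,

$$h(Y)\le cq(|Y|-1)\qquad\text{for all }\varnothing\ne Y\subsetneq X. \tag{1}$$

Let P = {p : x(X, p) > c}, let E′ be the set of edges between X and P, and put μ = q(|X| − 1) + |P|. Then

$$c|P|\le c\mu\le h(X)+c|P|=x(E').$$

So we can choose weights y on E′ with 0 ≤ y ≤ x, y(E′) = cμ, and y(X, p) ≥ c for all p ∈ P.

For F ⊆ E′, let X(F) and P(F) be the sets of nodes and points incident with F. Put

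$$b(F)=q(|X(F)|-1)+|P(F)|.$$

This function satisfies the hypotheses of (M1). Let M be its matroid, with rank function r. For nonempty F and Y = X(F) we have

$$y(F)\le c|P(F)|+\sum_{p\in P}(y(Y,p)-c)^+\le c\,b(F).$$

The last step follows from (1) if Y ≠ X, and from the choice of y if Y = X. Since y ≤ 1, (M1) gives y(F) ≤ c·r(F) for all F. By (M2), the rank function r₁ of the c-fold union of M then satisfies r₁(F) ≥ y(F).

Let r₂ be the rank function of the partition matroid on E′ that allows at most ⌈x(X, p)⌉ edges at each point p. Again r₂(F) ≥ y(F). By (M3), there is a common independent set of size at least y(E′) = cμ.

Split this set into disjoint sets I₁, …, I_c that are independent in M. Each has size at most μ, so each has size exactly μ. Property (c) holds by construction.

Fix R ∈ X. Give capacity 0 to R, capacity q to every other node of X, and capacity 1 to every point of P. The ends of the edges of any nonempty F ⊆ I_j have total capacity at least b(F) ≥ |F|. By Hall's theorem, I_j can be oriented so that no in-degree exceeds the capacity. The total capacity is μ = |I_j|, so every in-degree equals the capacity. This gives (a).

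For (b), let Q be a set of points and suppose that the set Y of nodes of X not reachable from R in I_j − Q is nonempty. Let P_Y be the set of points whose entering arc comes from Y. Let F be the set of arcs of I_j with head in Y ∪ P_Y. Then X(F) = Y and P(F) ⊆ P_Y ∪ Q. As R ∉ Y,

$$q|Y|+|P_Y|=|F|\le b(F)\le q(|Y|-1)+|P_Y|+|Q|.$$

Hence |Q| ≥ q. ∎

The second lemma is a form of a known property of maximum adjacency orderings; see Nagamochi and Ibaraki [14], Henzinger [10], and the account in [15]. We include a proof.

**Lemma 2.** *Let s ≥ 0 be an integer. The vertex set of any graph Γ has a partition with the following properties. At most s|V(Γ)| edges join different parts. For every part J and every vertex set W with |W| ≤ s, the set J ∖ W lies in one component of Γ − W.*

*Proof.* Order the vertices v₁, v₂, … so that, among the vertices not yet chosen, v_i has the most neighbours in V_{i−1} = {v₁, …, v_{i−1}}. Cut the order into intervals, starting a new interval at v_i whenever v_i has at most s neighbours in V_{i−1}. Every vertex of that interval then has at most s neighbours in V_{i−1}. This gives the bound on the edges between intervals.

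Fix W with |W| ≤ s. Call a vertex outside V_i ∪ W *i-heavy* if it has more than |W ∩ V_i| neighbours in V_i. We claim that every i-heavy vertex v lies in the same component of Γ − W as the last vertex of V_i ∖ W.

We use induction on i. No vertex is 0-heavy. If v_i ∈ W, then v is (i−1)-heavy and the claim follows. Suppose v_i ∉ W. If v is adjacent to v_i, we are done. Otherwise v is (i−1)-heavy, and by the choice of the order so is v_i. By induction they lie in the same component. This proves the claim.

If v_i ∉ W does not start an interval, then it is (i−1)-heavy. So it lies in the same component as the last earlier vertex outside W. The lemma follows. ∎

## 3. Partial solutions

Fix k and t, and put

$$c=2t,\qquad s=k-1,\qquad q=2k-1,$$

$$\beta=2cq+7ck=c(11k-2),\qquad K=c(28k-11)=(56k-22)t.$$

Note that s < β ≤ K. Let G = (V, E) be K-connected. Call a vertex set *small* if it has at most s elements.

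### Systems

A *system* consists of digraphs D₁, …, D_t on V, obtained by orienting t pairwise disjoint subsets of E. The edges in these subsets are *used*. For i ∈ [t], let D_{t+i} denote the reverse of D_i.

For j ∈ [c], write u →_j v if D_j − W has a directed path from u to v for every small W ⊆ V ∖ {u, v}.

A set B is *robust* if u →_j v for all u, v ∈ B and all j ∈ [c]. Equivalently, B ∖ W lies in one strong component of D_i − W for every i ∈ [t] and every small W. Our aim is to find a system in which V is robust.

An edge is *robust* if its two ends form a robust set. It is *spent* if it is used but not robust. It is *available* if it is not spent.

For an available edge uv and j ∈ [c], we may *request* u →_j v. If uv is unused, this means adding the arc (u, v) to D_j. Otherwise uv is robust and we do nothing. In both cases u →_j v holds afterwards. Adding arcs preserves all relations →_j, so requests on distinct available edges can be made simultaneously.

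### States

A *state* consists of:

- a system;
- a family ℬ of pairwise disjoint robust sets, each of size at least β, called *bodies*;
- a set 𝒜 of pairs (B, u) with B ∈ ℬ and u ∈ V ∖ B, called *attachments*;
- a set S(B, u) ⊆ B of *guards* for each attachment (B, u).

A vertex in no body is *free*. For a body B and a free vertex z, let σ(B, z) be the number of spent edges between B and z, and let

$$\nu_j(B,z)=|\{a\in B: a\to_j z\}|.$$

A state must satisfy three conditions.

**(S1)** The guard sets are pairwise disjoint and have size at most c. For each j ∈ [c], the set S(B, u) contains a vertex a with a →_j u.

**(S2)** Every spent edge can be written as au, where a lies in a body B and (B, u) ∈ 𝒜.

**(S3)** For every body B, free vertex z and j ∈ [c], we have σ(B, z) ≤ 2c·ν_j(B, z).

By (S2), no spent edge joins two free vertices, and σ(B, z) = 0 unless (B, z) ∈ 𝒜. Extending the system without creating new spent edges preserves (S1)–(S3).

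The *units* of a state are its bodies and the singletons of its free vertices. They partition V. The empty system with no bodies is a state.

**Choose a state with the fewest units and, subject to this, the fewest unused edges.** If it has only one unit, then V is robust and D₁, …, D_t are k-connected, as required. Suppose from now on that it has at least two units.

Let Z be the set of free vertices, and put n = |Z| and N = |ℬ|. Let m₀ and m₁ be the numbers of attachments (B, u) with u free and with u not free, respectively.

**Lemma 3.** *No set of β free vertices is robust. Moreover, between a body B and a free vertex z there are at most s robust edges, at most 2cs spent edges, and fewer than ck available edges.*

*Proof.* A robust set of β free vertices could be declared a new body. Condition (S3) would hold for it because no spent edge joins two free vertices. This would reduce the number of units.

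If B ∪ {z} were robust, we could replace B by B ∪ {z}, discard (B, z) if it is an attachment, and keep all other attachments and their guards. No edge between B and z would be spent, and no spent edge joins z to another free vertex. So (S1)–(S3) would persist, again with fewer units.

Now B ∪ {z} is robust whenever ν_j(B, z) ≥ k for all j ∈ [c]. Indeed, for each j and each small W not containing z, some a ∈ B ∖ W satisfies a →_j z. Taking j = i and j = t + i puts z in the strong component of D_i − W that contains B ∖ W.

Hence ν_j(B, z) ≤ s for some j. This bounds the number of robust edges, and by (S3) it bounds the number of spent edges.

Finally, if there were ck available edges az with a ∈ B, we could request a →_j z on k of them for each j. Then B ∪ {z} would be robust and no new edge would be spent. As above, this would lead to a state with fewer units. ∎

## 4. There are few bodies

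**Lemma 4.** *We have n > 0, n ≥ 2kN and m₀ ≤ 2n.*

*Proof.* This is clear if N = 0. If N = 1, then m₀ ≤ n, and a free vertex exists. By Lemma 3 its degree is less than n + 3ck. Hence n > K − 3ck ≥ 2k. Assume from now on that N ≥ 2.

**Step 1: links.** For each body B there is a matching of size β between B and V ∖ B. Otherwise, by König's theorem, fewer than β vertices would cover all edges between these two sets. Both sets have at least β vertices, so deleting the cover would disconnect G. This is impossible since β ≤ K.

Fix such a matching for each B, and write its edges as ordered pairs (a, u) with *tail* a ∈ B and *target* u ∉ B. This gives βN pairs with distinct tails. Delete a pair (a, u), with a ∈ B, in each of the following cases:

- a is a guard. This removes at most c(m₀ + m₁) pairs.
- (B, u) ∈ 𝒜. This removes at most m₀ + m₁ pairs.
- (B′, a) ∈ 𝒜 for some body B′. This removes at most m₁ pairs.

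By (S2), the remaining pairs are available edges. If both (a, u) and (u, a) remain, delete one of them. This can happen only when neither vertex is free.

Call the surviving pairs *links*. They are distinct available edges, and their tails are distinct and are not guards. Let ℓ₀ and ℓ₁ count the links with free and non-free targets, respectively. Then

$$\beta N\le (c+1)m_0+(c+2)m_1+\ell_0+2\ell_1. \tag{2}$$

**Step 2: the hypergraph.** Form a weighted bipartite multigraph H with node set ℬ. Each vertex u ∈ V is represented by a point u. Each free vertex z is also represented by a second point z′. The edges of H are as follows.

- For each body B and each u ∈ B, join B to u by c edges of weight 1.
- For each attachment (B, u), join B to u by c edges of weight 1.
- For each link (a, u) with a ∈ B and u not free, join B to u by one edge of weight 1.
- For each link (a, z) with a ∈ B and z free, join B to z′ by one edge of weight 1/2.

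The total weight between a node and a point is at most c. Let m(z) and ℓ(z) count the attachments (B, z) and the links with target z, respectively. In the notation of Lemma 1,

$$h(\mathcal B)=cm_1+\ell_1+\sum_{z\in Z}c\,(m(z)-1)^+ +\sum_{z\in Z}\big(\ell(z)/2-c\big)^+. \tag{3}$$

We claim that

$$h(\mathcal B)<cq(N-1). \tag{4}$$

Suppose not, and take X, R, P and I₁, …, I_c from Lemma 1. Let B\* be the union of the bodies in X. In Steps 3–5 we construct a state in which B\* replaces these bodies. Since |X| ≥ 2, this contradicts the choice of our state.

**Step 3: requests.** Consider a link (a, u) whose edge in H belongs to I_j. Request a →_j u if that edge is directed from its node to its point. Request u →_j a otherwise.

Next, consider a free vertex z with z′ ∈ P, and let L(z) be the number of links from B\* to z. Since x(X, z′) = L(z)/2, Lemma 1(c) shows that at least ⌊L(z)/2⌋ of these links have received no request. Distribute those links as evenly as possible among the indices j ∈ [c]. For a link (a, z) given index j, request a →_j z.

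By Lemma 1(a), each I_j also has an arc entering z′. So for every j, the number of links (a, z) from B\* with a →_j z is now at least

$$1+\left\lfloor \frac{L(z)}{2c}\right\rfloor\ \ge\ \frac{L(z)}{2c}. \tag{5}$$

Each link has received at most one request. Only links whose edges in H join X to P have received one.

**Step 4: B\* is robust.** Let W be small. Let Q consist of:

- the points representing vertices of W;
- the point u for each attachment (B, u) that has a guard in W;
- for each link with tail in W, the point at which its edge in H ends.

A free vertex has two points and is neither a guard nor a tail. A non-free vertex has one point, and it serves as a guard or a tail at most once in total. Therefore |Q| ≤ 2s < q.

Consider an arc of I_j − Q between a node B and a point representing a vertex u. Then u ∉ W. We claim that D_j − W has a path between B ∖ W and u in the direction of that arc.

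This is trivial if u ∈ B. If the arc comes from an attachment, then its guards avoid W, and (S1), applied to D_j and to its reverse, gives paths in both directions. If the arc comes from a link, then the tail of the link avoids W, and Step 3 gives the path.

For every body B, the set B ∖ W is nonempty and lies in one strong component of D_j − W. So by Lemma 1(b), R ∖ W reaches B ∖ W in D_j − W for all B ∈ X and all j ∈ [c]. Taking j = i and j = t + i shows that B\* is robust.

**Step 5: the new state.** Keep the bodies outside X with their attachments and guards. Replace the bodies in X by B\*, and replace their attachments as follows. For u ∉ B\*, make (B\*, u) an attachment in two cases.

1. Some B ∈ X has (B, u) ∈ 𝒜. Choose one such B and keep its guard set S(B, u).
2. No such B exists, but u is represented by a point p ∈ P. All edges between X and p then come from links. Take as guards the tails of the c links whose edges enter p in I₁, …, I_c.

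Condition (S1) holds by Step 3, because the tails of links are distinct and were not guards.

For (S2), first consider an edge that was accounted for by an attachment (B, u) with B ∈ X. Either u ∈ B\* and the edge is now robust, or case 1 accounts for it. A newly used edge is a link from B\* to a vertex represented in P. Either it lies inside B\* and is robust, or case 1 or 2 accounts for it.

For (S3), let z be free. No edge from z to a body outside X is newly used, so only B\* needs checking. The old spent edges between B\* and z end in bodies B ∈ X with (B, z) ∈ 𝒜. By (S3) for the old state, their number is at most 2c times the number of vertices a in those bodies with a →_j z.

New spent edges at z occur only if z′ ∈ P, and there are at most L(z) of them. By (5), at least L(z)/(2c) tails a of links from B\* to z satisfy a →_j z. These tails lie in bodies B with (B, z) ∉ 𝒜, so they were not counted before. Adding the two estimates gives (S3).

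We have constructed a state with fewer units. This contradiction proves (4).

**Step 6: counting.** By (3) and (4), c(m₀ − n) ≤ cqN, so m₀ ≤ n + qN. Since c ≥ 2, equation (3) also gives

$$2h(\mathcal B)\ge (c+2)m_1+2\ell_1+(c+1)(m_0-n)+(\ell_0-2cn).$$

Together with (2) and (4), this yields

$$\beta N\le 2h(\mathcal B)+(3c+1)n\le 2cqN+\tfrac72cn.$$

As β = 2cq + 7ck, we obtain n ≥ 2kN > 0. Hence also m₀ ≤ n + qN ≤ 2n. ∎

## 5. There are few edges at the free vertices

The next proof uses a variant of Kalai's hyperconnectivity matroid [13], with points on the moment curve (compare [2]). The squared polynomial in it is the classical device for showing that cyclic polytopes are neighbourly [7, 8].

**Lemma 5.** *At most cq(n + kN) unused edges have a free end.*

*Proof.* Label the vertices by distinct integers ξ_v ∈ {1, …, |V|}, and put

$$\pi_v=(1,\xi_v,\dots,\xi_v^{2s})^{\mathsf T}\in\mathbb R^q,\qquad T_{uv}=\pi_u\pi_v^{\mathsf T}+\pi_v\pi_u^{\mathsf T}.$$

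Let E₀ be the set of unused edges with a free end. The two ends of such an edge lie in different units.

For uv ∈ E₀, define a vector φ(u, v) that has one symmetric q × q matrix as its component at each unit. The component is T_{uv} at the unit of v, is −T_{uv} at the unit of u, and is zero elsewhere. Thus φ(v, u) = −φ(u, v) ≠ 0. These vectors define a linear matroid on E₀. Let r be its rank function.

At a free vertex z, all components lie in the space {π_z yᵀ + y π_zᵀ : y ∈ ℝ^q}, which has dimension at most q. At a body, they lie in a space of dimension q(q + 1)/2 = kq. Hence r(E₀) ≤ q(n + kN).

Suppose the lemma fails. Then there is an inclusion-minimal nonempty F ⊆ E₀ with |F| ≥ c·r(F). It has at least two elements, and |F′| < c·r(F′) for every nonempty proper subset F′. Deleting one element shows that |F| = c·r(F). By (M2), F splits into c bases of F. Pair these bases to obtain disjoint sets F₁, …, F_t, each the union of two disjoint bases of F.

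Every vector of F_i lies in the span of the other vectors of F_i. So the space of linear dependencies of F_i lies in no coordinate hyperplane, and some dependency has all its coefficients nonzero. Orient F_i according to the signs of these coefficients, so that

$$\sum_{(a,b)\in F_i}\omega_{ab}\,\varphi(a,b)=0\qquad\text{with all }\omega_{ab}>0. \tag{6}$$

Add these arcs to D_i, for each i ∈ [t]. We show that every edge uv ∈ F is now robust.

Fix i ∈ [t] and a small W avoiding u and v. Let Y be the set of vertices reachable from u in D_i − W. Since units are robust, for each unit U the set U ∖ W is contained in Y or disjoint from Y.

Let γ ∈ ℝ^q be the coefficient vector of the polynomial ∏_{w∈W}(ξ − ξ_w)², which has degree at most 2s. Then λ_a = γᵀπ_a is zero for a ∈ W and positive for a ∉ W. Define a linear functional Λ on tuples of matrices (A_U) by

$$\Lambda\big((A_U)_U\big)=\frac12\sum_{U:\;U\cap Y\ne\varnothing}\gamma^{\mathsf T}A_U\gamma.$$

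For every ab ∈ E₀,

$$\Lambda(\varphi(a,b))=\lambda_a\lambda_b\,\big(\mathbf 1_Y(b)-\mathbf 1_Y(a)\big). \tag{7}$$

(Both sides vanish if a or b lies in W.)

No arc of D_i − W leaves Y, so (7) is nonnegative for every arc of F_i. By (6), it is zero for every arc of F_i. Since F_i spans F, we get Λ(φ(u, v)) = 0. As u ∈ Y and λ_uλ_v > 0, it follows that v ∈ Y. The same argument applies with u and v exchanged, so uv is robust.

We have reduced the number of unused edges without creating a spent edge or changing the units. This contradicts the choice of the state. ∎

**Lemma 6.** *Let d(z) be the number of robust edges at z. Then*

$$\sum_{z\in Z}d(z)\le(\beta+2s)(n+sN).$$

*Proof.* Define a graph Γ on Z ∪ (ℬ × [s]). It contains all robust edges of G with both ends in Z. In addition, if a free vertex z has exactly e robust edges to a body B, join z to (B, 1), …, (B, e). This is possible because e ≤ s by Lemma 3. Then Γ has n + sN vertices, and each z ∈ Z has degree d(z) in Γ.

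Take the partition of Γ given by Lemma 2. We claim that J ∩ Z is robust for each part J.

Fix i ∈ [t] and a small W ⊆ V, and put

$$W'=(W\cap Z)\cup\{(B,e): B\in\mathcal B,\ 1\le e\le |W\cap B|\}.$$

Then |W′| = |W|. Label each vertex of Γ − W′ with a strong component of D_i − W. A free vertex gets its own component, and (B, e) gets the component containing B ∖ W.

Adjacent vertices of Γ − W′ have equal labels. This is clear for two free vertices. If z is adjacent to (B, e) ∉ W′, then z has at least e > |W ∩ B| robust edges to B. One of them ends in B ∖ W, so the labels agree.

By Lemma 2, all vertices of J ∖ W′ therefore have the same label. This proves the claim.

By Lemma 3, |J ∩ Z| < β for each part J. So the edges inside parts contribute at most ∑_J |J ∩ Z|·|J| ≤ β(n + sN) to the sum. The edges between parts contribute at most 2s(n + sN). ∎

## 6. Proof of the Theorem

Every edge is spent, unused or robust. We bound the contribution of each kind to the sum of the degrees in G of the free vertices. By Lemma 4, m₀ ≤ 2n and n + kN ≤ 3n/2.

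- A spent edge has at most one free end. By (S2) and Lemma 3, the spent edges contribute at most 2cs·m₀ ≤ 4csn.
- By Lemma 5, the unused edges contribute at most 2cq(n + kN) ≤ 3cqn.
- By Lemma 6 and c ≥ 2, the robust edges contribute at most (3/2)(β + cs)n.

Since n > 0, we obtain

$$\sum_{z\in Z}\deg_G(z)\le cn\Big(4(k-1)+3(2k-1)+\tfrac32(12k-3)\Big)=cn\Big(28k-\tfrac{23}{2}\Big)<Kn.$$

But G is K-connected, so its minimum degree is at least K. This contradiction shows that the chosen state has only one unit. Hence D₁, …, D_t are k-connected orientations of edge-disjoint spanning subgraphs of G.

**The algorithm.** The proof shows that every state with at least two units can be improved by one of the operations in Lemmas 3, 4 and 5. The candidates for new bodies are the sets J ∩ Z from Lemma 6. Each operation decreases the number of units or the number of unused edges, and increases neither. Starting from the empty state, at most |V| + |E| operations are therefore needed.

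Each operation takes deterministic polynomial time:

- The relations →_j are computed by maximum flows, and the links by bipartite matching.
- The minimal sets in Lemmas 1 and 5 are found by repeatedly minimizing the submodular functions cq|X| − h(X) and c·r(F) − |F|, over sets containing two prescribed elements and one prescribed element, respectively.
- Independence in the count matroid is also tested by submodular minimization. The rest of Lemma 1 uses matroid union, matroid intersection and bipartite matching.
- Lemma 5 uses rational linear algebra on numbers of polynomial bit length, and the ordering in Lemma 2 is greedy.

This completes the proof. ∎
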